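\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cd}{\mathcal{C}^\dagger}
\newcommand{\Ho}{\mathrm{Homeo}_0(T^2)}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\SRot}{SRot}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\diam}{diam}

\title[Long paths, rotation sets and axes]{Long paths, rotation sets and axes in the fine curve graph of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel and Le Roux showed that if a torus homeomorphism isotopic to the
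identity is loxodromic on the fine curve graph, then either end of its axis
determines its rotation set up to scale and translation. Their proof rests on
a metric WPD property, which they obtain from a distance formula in a marking
graph.

We prove this property by a short argument about paths in the plane. The
argument gives more: the homeomorphisms that move each of two given curves by
at most $r$ form a bounded set whenever the curves are more than $2r+2$ apart.
From this we recover the theorem on rotation sets and its algebraic
consequences.
\end{abstract}

\maketitle

\footnotesize
\tableofcontents
\normalsize

\section{Introduction}

\subsection{Rotation sets and algebra}
Let $T^2=\RR^2/\ZZ^2$, and let $\Ho$ be the identity component of its
homeomorphism group. Each $f\in\Ho$ has a \emph{rotation set} $\Rot(f)$, a
compact convex subset of the plane defined modulo $\ZZ^2$ (see
section~\ref{sec:rotation}). Hensel and Le Roux \cite{HL} found that this set
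is tied to the axis of $f$ in the fine curve graph, and through it to the
algebra of the group. Our purpose is to give a much shorter proof of their
results. Theorems~\ref{thm:tits} to~\ref{thm:wpd} below are all due to them.
The new statement is Theorem~\ref{thm:two-curves}, from which we derive the
other six.

We begin with the algebraic results. Two points are in the same \emph{forward
shadowing class} of $f$ if, in the universal cover, the distance between their
$n$-th iterates is bounded over $n\geq0$. The \emph{backward} classes of $f$
are the forward classes of $f^{-1}$.

\begin{maintheorem}\label{thm:tits}
Let $G<\Ho$, and let $f\in G$ be such that $\Rot(f)$ has nonempty interior.
Then at least one of the following holds.
\begin{enumerate}
\item Some power of $f$ and one of its conjugates in $G$ generate a free group
of rank two.
\item A subgroup of index at most $2$ in $G$ preserves each forward shadowing
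class of $f$, or preserves each backward one.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:free}
Let $f,g\in\Ho$ have rotation sets with nonempty interior, and assume that
$\Rot(g)$ is not a translate of $\lambda\Rot(f)$ for any real $\lambda\neq0$.
Then for large $N$ the group $\langle f^N,g^N\rangle$ is free of rank two, and
the rotation set of each of its nontrivial elements has nonempty interior.
\end{maintheorem}

\begin{maintheorem}\label{thm:scl}
If $\Rot(f)$ has nonempty interior and is not a translate of $-\Rot(f)$, then
$f$ has positive stable commutator length in $\Ho$.
\end{maintheorem}

\subsection{Rotation sets and the fine curve graph}
By a \emph{curve} we mean an essential simple closed curve in $T^2$. Curves are
the vertices of the \emph{fine curve graph} $\cd(T^2)$; two of them are
adjacent when they are disjoint, or meet in a single point where they cross. We
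write $d$ for the graph distance. Bowden, Hensel and Webb \cite{BHW} introduced
this graph and proved that it is Gromov hyperbolic.

An element $f\in\Ho$ is \emph{loxodromic} if its translation length
$\tl(f)=\lim\frac1n d(\alpha,f^n\alpha)$ is positive. By a theorem of Bowden,
Hensel, Mann, Militon and Webb \cite[Theorem~1.3]{BHMMW}, this happens exactly
when $\Rot(f)$ has nonempty interior. Such an $f$ has an attracting fixed point
$\xi^+(f)$ and a repelling fixed point $\xi^-(f)$ in the Gromov boundary. Its
\emph{scaled rotation set} is
\[
\SRot(f)=\frac{1}{\tl(f)}\Rot(f).
\]

\begin{maintheorem}\label{thm:boundary}
If $f,g\in\Ho$ are loxodromic and $\xi^+(f)=\xi^+(g)$, then $\SRot(g)$ is a
translate of $\SRot(f)$.
\end{maintheorem}

Following Bestvina and Fujiwara \cite{BF}, write $f\sim g$ if there are
$h_k\in\Ho$ with $h_k\xi^+(g)\to\xi^+(f)$ and $h_k\xi^-(g)\to\xi^-(f)$.

\begin{maintheorem}\label{thm:equivalence}
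If $f,g\in\Ho$ are loxodromic and $f\sim g$, then $\SRot(g)$ is a translate of
$\SRot(f)$.
\end{maintheorem}

As in \cite{HL}, both theorems come from a semi-continuity statement, which is
Theorem~\ref{thm:semi} below.

\subsection{The metric WPD property}
For $h\in\Ho$ set
\[
\|h\|=\min_{\widetilde h}\ \sup_{x\in\RR^2}|\widetilde h(x)-x|,
\]
where $\widetilde h$ runs over the lifts of $h$. This norm is symmetric and
subadditive. With $Q=[0,1]^2$ we have
\begin{equation}\label{eq:norm}
\|h\|-\sqrt2\ \leq\ \diam\widetilde h(Q)\ \leq\ 2\|h\|+\sqrt2 .
\end{equation}
We call a subset of $\Ho$ \emph{bounded} if $\|\cdot\|$ is bounded on it.

This is the notion used in \cite{HL}, and it agrees with the intrinsic one.
Indeed, Militon \cite{Militon} proved that $\diam\widetilde h(Q)$ is bounded on
a set if and only if the fragmentation norm is. By Mann and Rosendal \cite{MR},
the latter holds if and only if every neighborhood $V$ of the identity has a
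power $V^n$ containing the set. We make no other use of these two results.

For curves $\alpha,\beta$ and $r\geq0$, let
\[
Z_r(\alpha,\beta)=\{h\in\Ho:\ d(\alpha,h\alpha)\leq r,\ d(\beta,h\beta)\leq r\}.
\]
A loxodromic element $f$ has the \emph{metric WPD property} if for all $\alpha$
and $r$ the set $Z_r(\alpha,f^n\alpha)$ is bounded for some $n$. The central
result of \cite{HL} is the following.

\begin{maintheorem}\label{thm:wpd}
All loxodromic elements of $\Ho$ have the metric WPD property.
\end{maintheorem}

It turns out that $f$ plays no role here, beyond moving $\alpha$ far away.

\begin{maintheorem}\label{thm:two-curves}
If $d(\alpha,\beta)>2r+2$, then $Z_r(\alpha,\beta)$ is bounded.
\end{maintheorem}

Independently of \cite{HL}, Choi \cite{Choi} proved a form of metric WPD in
every genus for maps that are pseudo-Anosov relative to a finite set, using
their invariant foliations. His argument does not cover all loxodromic
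elements, and ours is limited to the torus.

\subsection{Ingredients for metric WPD}
The proof of Theorem~\ref{thm:wpd} in \cite[Sections~5--9]{HL} builds a fine
marking graph, annular twist numbers, bounded geodesic image theorems and a
distance estimate modeled on that of Masur and Minsky \cite{MM2}. Our proof of
Theorem~\ref{thm:two-curves} needs none of these. It does not use the
hyperbolicity of $\cd(T^2)$ either.

Suppose that $h\in Z_r(\alpha,\beta)$ is very large, and consider the chain
\[
\alpha,\ \dots,\ h\alpha,\quad \widetilde h(Q),\quad h\beta,\ \dots,\ \beta,
\]
where the dots stand for geodesics and each curve is lifted to an arc in the
plane. Each term meets only boundedly many integer translates of the next one.
The two ends are short and the middle term is long. Going out from the middle,
let $\sigma$ and $\sigma'$ be the first short curves on either side. The term
after $\sigma$ has a long piece that runs between two consecutive lifts of
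$\sigma$. A short path cannot cross this strip without meeting many translates
of that piece. Hence the next term also has a long piece in a strip, which is
at most one unit wider, and so on. When we reach $\sigma'$, which is short, we
find that it cannot cross a strip of controlled width. So $\sigma'$ is close to
$\sigma$, and then $\beta$ is close to $\alpha$.

The idea of passing to a subsequence of geodesics and looking at the first
vertex that degenerates goes back to Kobayashi \cite{Kobayashi} and Luo (see
\cite{MM1}). Bestvina and Fujiwara \cite{BF} used it to prove the WPD property
for mapping class groups. Long paths in strips take the place of the limit
laminations in that argument. The obstruction to crossing a strip is an
elementary relative of the target lemma of \cite{BHW2}, which Choi also uses.

To pass from metric WPD to rotation sets we follow the plan of \cite{HL}: we
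bound $g^{-m}f^n$ and compare displacements. We shorten this part in two
places. The hyperbolic geometry is reduced to two computations with Gromov
products, and Theorem~\ref{thm:tits} no longer depends on the bounded deviation
theorem of Le Calvez and Tal \cite{LCT}.

\subsection{Organization of the paper}
Sections~\ref{sec:rotation} and~\ref{sec:hyperbolic} contain background on
rotation sets and hyperbolic spaces, which is needed only for the applications.
Section~\ref{sec:curves} sets up strips, and section~\ref{sec:long} contains
the main argument. Theorems~\ref{thm:two-curves} and~\ref{thm:wpd} are proved
in section~\ref{sec:wpd}; a reader interested only in these can start at
section~\ref{sec:curves}. Section~\ref{sec:axes} proves
Theorems~\ref{thm:free} to~\ref{thm:equivalence}, and section~\ref{sec:tits}
proves Theorem~\ref{thm:tits}.

\section{The rotation set}\label{sec:rotation}

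Lifts of elements of $\Ho$ commute with integer translations. The
\emph{displacement set} of a lift $\widetilde f$ is the compact set
\[
\Disp(\widetilde f)=\{\widetilde f(x)-x:\ x\in\RR^2\}.
\]
The rotation set $\Rot(\widetilde f)$ consists of all limits of sequences
$v_k/n_k$ with $v_k\in\Disp(\widetilde f^{\,n_k})$ and $n_k\to+\infty$.
Changing the lift translates it by an integer vector. It is nonempty and
compact, and Misiurewicz and Ziemian \cite{MZ} proved that it is convex.

We write $N_\varepsilon(\cdot)$ for the closed $\varepsilon$-neighborhood and
$\Conv$ for the convex hull. The following standard facts follow directly from
the definition.
\begin{itemize}
\item[(R1)] $\Rot(\widetilde f^{\,n})=n\Rot(\widetilde f)$ for $n\in\ZZ$, and
$\Rot(\widetilde h\widetilde f\widetilde h^{-1})=\Rot(\widetilde f)$.
\item[(R2)] $\Disp(\widetilde f\widetilde g)\subset\Disp(\widetilde
f)+\Disp(\widetilde g)$, and therefore $\Rot(\widetilde
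f)\subset\Conv\Disp(\widetilde f)$.
\item[(R3)] For every $\varepsilon>0$ and all large $n$, we have
$\frac1n\Disp(\widetilde f^{\,n})\subset N_\varepsilon(\Rot(\widetilde f))$.
\end{itemize}

\section{Hyperbolic preliminaries}\label{sec:hyperbolic}

\subsection{Basic facts}
References for this subsection are \cite[Chapter~III.H]{BH} and \cite{DSU}. The
Gromov product is $(x\cdot y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. We fix a base
curve $\alpha_0$ and omit the subscript when $w=\alpha_0$. Hyperbolicity gives
$\delta>0$ such that, for all $x,y,z,w$,
\begin{equation}\label{eq:hyp}
(x\cdot z)_w\geq\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta,
\end{equation}
or equivalently
\begin{equation}\label{eq:four}
d(x,z)+d(y,w)\leq\max\{d(x,y)+d(z,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}
The product extends to the boundary. If $x_i\to\xi$ and $y_j\to\eta$ with
$\xi\neq\eta$, then $(x_i\cdot y_j)$ is within $3\delta$ of the finite number
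$(\xi\cdot\eta)$ for all large $i,j$. If $\xi=\eta$, then $(x_i\cdot y_j)$
tends to $(\xi\cdot\eta)=+\infty$. Boundary points $\xi_k$ converge to $\xi$ if
and only if $(\xi_k\cdot\xi)\to+\infty$.

The only periodic points of a loxodromic element $f$ on the boundary are
$\xi^\pm(f)$. We also use the \emph{ping-pong lemma}: if two loxodromic
elements $f,g$ have no common fixed point on the boundary, then for large $N$
the elements $f^N,g^N$ freely generate a group whose nontrivial elements are
all loxodromic.

\subsection{Fellow traveling orbits}
Call a loxodromic element $g$ \emph{$K$-centered} if
$(\xi^-(g)\cdot\xi^+(g))\leq K$. Every loxodromic element is $K$-centered for
some $K$. The next two lemmas are of a familiar kind. We prove them because we
need constants that do not depend on the isometries.

\begin{lemma}\label{lem:orbit}
If $g$ is $K$-centered, then for all $j\geq0$
\[
j\tl(g)\leq d(\alpha_0,g^j\alpha_0)\leq j\tl(g)+C_0,
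\qquad\text{where } C_0=4K+14\delta .
\]
\end{lemma}

\begin{proof}
Put $b=\tl(g)$, $\ell_j=d(\alpha_0,g^j\alpha_0)$ and $c=2K+6\delta$. The lower
bound comes from subadditivity. For all large $M,M'$ we have
\[
\ell_M+\ell_{M'}-\ell_{M+M'}=2\,(g^{-M}\alpha_0\cdot g^{M'}\alpha_0)\leq c .
\]
Hence, for large $M$, we get $\ell_{kM}\geq k(\ell_M-c)$ for all $k\geq1$, and
so $\ell_M\leq Mb+c$. Now fix $j$ and take $M$ large. Inequality
\eqref{eq:four} for the points $\alpha_0$, $g^j\alpha_0$ and
$g^{\pm M}\alpha_0$ gives
\[
\ell_j+\ell_{2M}\leq\ell_M+\max\{\ell_{M-j},\ell_{M+j}\}+2\delta
\leq(2M+j)b+2c+2\delta .
\]
Since $\ell_{2M}\geq2Mb$, the upper bound follows.
\end{proof}

\begin{lemma}[Fellow traveling]\label{lem:fellow}
For every $K$ there is $C$ with the following property. If $f,g$ are
$K$-centered, $i,j\geq0$, and $i\tl(f)\leq(\xi^+(f)\cdot\xi^+(g))$, then
\[
d(f^i\alpha_0,g^j\alpha_0)\leq|i\tl(f)-j\tl(g)|+C .
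\]
\end{lemma}

\begin{proof}
Put $a=\tl(f)$ and $b=\tl(g)$. For large $M$, Lemma~\ref{lem:orbit} gives
\[
(f^i\alpha_0\cdot f^M\alpha_0)\geq ia-\tfrac12C_0,\qquad
(g^M\alpha_0\cdot g^j\alpha_0)\geq jb-\tfrac12C_0,
\]
and the hypothesis gives $(f^M\alpha_0\cdot g^M\alpha_0)\geq ia-3\delta\geq
ia-\frac12C_0$. Applying \eqref{eq:hyp} twice, we obtain
\[
(f^i\alpha_0\cdot g^j\alpha_0)\geq\min\{ia,jb\}-\tfrac12C_0-2\delta .
\]
Together with the upper bound in Lemma~\ref{lem:orbit}, this is the claim with
$C=3C_0+4\delta$.
\end{proof}

\subsection{The Bestvina--Fujiwara relation}\label{ssec:BF}
The relation $\sim$ is defined in \cite{BF} in an equivalent way, using long
segments of quasi-axes. We need two facts from that paper. First, $\sim$ is an
equivalence relation; in particular it is symmetric. Second, if $f$ is
loxodromic and $f\not\sim f^{-1}$, then some homogeneous quasimorphism of the
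group does not vanish on $f$, so that $f$ has positive stable commutator length
\cite[Proposition~5]{BF}.

\section{Fine curve graphs and strips}\label{sec:curves}

A \emph{path} is a continuous map from a compact interval to $\RR^2$, and a
\emph{subpath} is a restriction to a compact subinterval. We use the same
letter for a path and its image. For compact sets $X,Y\subset\RR^2$, let
\[
\langle X,Y\rangle=\#\{v\in\ZZ^2:\ X\cap(Y+v)\neq\emptyset\}.
\]
This number is finite and symmetric, and it does not increase when we pass to
subsets. It is unchanged if $X$ or $Y$ is translated by an integer vector. For
every lift $\widetilde h$ of an element of $\Ho$,
\begin{equation}\label{eq:invariance}
\langle\widetilde h(X),\widetilde h(Y)\rangle=\langle X,Y\rangle .
\end{equation}

A \emph{period} $\widehat\sigma$ of a curve $\sigma$ is a path obtained by
lifting one full turn around $\sigma$. Its integer translates cover the
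preimage of $\sigma$. Any other period of $\sigma$ lies in the union of two
consecutive translates of $\widehat\sigma$. So changing the period alters
$\diam\widehat\sigma$ and $\langle X,\widehat\sigma\rangle$ by a factor of at
most $2$. A point of $\sigma$ has at most two preimages in $\widehat\sigma$,
and therefore
\begin{equation}\label{eq:adjacent}
\langle\widehat\sigma,\widehat\sigma'\rangle\leq4
\quad\text{if $\sigma$ and $\sigma'$ are adjacent.}
\end{equation}

The endpoints of $\widehat\sigma$ differ by a primitive vector $u\in\ZZ^2$, the
\emph{class} of $\sigma$, which is defined up to sign. The \emph{lifts} of
$\sigma$ are the components of its preimage. They are properly embedded
topological lines $L_j$, $j\in\ZZ$, which we number so that
\[
L_j+v=L_{j+\det(u,v)}\qquad\text{for all } v\in\ZZ^2 .
\]
Each $L_j$ separates the plane into two sides. The side \emph{above} it
contains the lifts of larger index, and the side \emph{below} it contains those
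of smaller index. A \emph{$\sigma$-strip of width $w\geq1$} is the open region
between $L_j$ and $L_{j+w}$ for some $j$. All $\sigma$-strips of a given width
are integer translates of one another. The lifts met by a connected set have
consecutive indices, and we record two consequences of the separation property.
\begin{itemize}
\item[(S1)] A connected set that meets at most $w\geq0$ lifts of $\sigma$ lies
in a $\sigma$-strip of width $w+1$.
\item[(S2)] A path whose endpoints differ by $v\in\ZZ^2$ meets at least
$|\det(u,v)|$ lifts of $\sigma$.
\end{itemize}

The only distance estimate we need is \cite[Lemma~4.5]{BHMMW}. We include a
proof for completeness.

\begin{lemma}\label{lem:crossing}
Let $\sigma,\sigma'$ be curves of the same class. If a lift of $\sigma'$ meets
at most $n$ lifts of $\sigma$, then $d(\sigma,\sigma')\leq n+1$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the curves are disjoint. Let $n\geq1$. By
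(S1), some lift $L'$ of $\sigma'$ lies between $L_0$ and $L_{n+1}$. The lift
$L''$ of $\sigma'$ just below $L'$ then lies between $L_{-1}$ and $L_n$. Thus
each of $L_0,L''$ is strictly below each of $L_n,L'$.

On the annulus $\RR^2/\ZZ u$, choose a smooth function that equals $0$ on and
below each of $L_0,L''$, and equals $1$ on and above each of $L_n,L'$. The
preimage of a regular value in $(0,1)$ is a finite union of circles that
separates the two ends, so one of these circles is essential. It lies between
$L''$ and $L'$, and hence projects injectively to a curve $\sigma''$ disjoint
from $\sigma'$. It also lies between $L_0$ and $L_n$, so
$d(\sigma,\sigma'')\leq n$ by induction.
\end{proof}

\section{Long paths in strips}\label{sec:long}

In the next two lemmas, $\sigma$ is a curve with a period $\widehat\sigma$ of
diameter at most $D$. The first lemma will place a long path in a strip.

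\begin{lemma}\label{lem:enter}
Let $A$ be a path, and suppose that every subpath of $A$ lying in a
$\sigma$-strip of width $1$ has diameter at most $E\geq0$. Then
\[
\diam A\leq(\langle A,\widehat\sigma\rangle+1)(D+2E).
\]
\end{lemma}

\begin{proof}
If $\langle A,\widehat\sigma\rangle=0$, then $A$ itself lies in such a strip.
Otherwise, start at any point of $A$ and move along $A$ until the first hit of
a lift of $\sigma$. This shows that the point is within $E$ of one of the
translates of $\widehat\sigma$ that meet $A$. So the connected set $A$ is
covered by $\langle A,\widehat\sigma\rangle$ closed sets of diameter at most
$D+2E$.
\end{proof}

The second lemma says that a long path in a strip is an obstacle to crossing
that strip.

\begin{lemma}[Barrier lemma]\label{lem:barrier}
Let $A$ be a path in a $\sigma$-strip of width $w$, and let $B$ be a path that
meets at least $w+1$ lifts of $\sigma$. Then
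\[
\diam A\leq\diam B+D\,\langle A,B\rangle+4D+w .
\]
\end{lemma}

\begin{proof}
Rotate the picture so that the class $u$ of $\sigma$ points horizontally to the
right, and note that $1\leq|u|\leq D$. After integer translations of $A$ and
$B$, we may assume that $A$ lies between $L_0$ and $L_w$, and that $B$ meets
both of these lines.

Let $H$ be the smallest closed horizontal band containing $L_0$ and $L_w$. The
line $L_0$ has vertical extent at most $D$, and $L_w$ is its translate by a
vector of height $w/|u|\leq w$. So $H$ has height at most $D+w$. Since
$A\subset H$, the projection $I$ of $A$ to the horizontal axis has length at
least $\diam A-D-w$.

The path $B$ meets a translate of $\widehat\sigma$ contained in $L_0$, and
another contained in $L_w$. The first contains a lowest point of $L_0$, and the
second a highest point of $L_w$. Hence there is a path $B'\subset H$ from the
bottom of $H$ to its top, with
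\[
B'\subset B\cup L_0\cup L_w,\qquad\diam B'\leq\diam B+2D .
\]

Set $\ell=(\diam A-\diam B-3D-w)/|u|$. We may assume that $\ell>0$. The real
numbers $t$ for which $B'+tu$ projects into $I$ form an interval of length at
least $\ell$. Let $t$ be an integer in this interval, and consider the
rectangle formed by the part of $H$ over $I$. Inside it, $A$ joins the left
side to the right side and $B'+tu$ joins the bottom to the top, so the two
paths meet. The set $L_0\cup L_w$ is invariant under $u$ and disjoint from $A$,
so $A$ in fact meets $B+tu$. Therefore $\langle A,B\rangle\geq\ell-1$. Since
$|u|\leq D$, this gives the inequality.
\end{proof}

Call a sequence of paths \emph{short} if their diameters are bounded, and
\emph{long} if their diameters tend to infinity.

\begin{proposition}[Chains of long paths]\label{prop:chain}
Let $n\geq1$. Let $(\sigma_k)$ and $(\sigma'_k)$ be sequences of curves whose
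periods form short sequences, and let $(A^1_k),\dots,(A^n_k)$ be long sequences
of paths. Assume that $\langle X,Y\rangle$ is bounded independently of $k$
whenever $X,Y$ are consecutive terms of the list
\[
\widehat\sigma_k,\ A^1_k,\ \dots,\ A^n_k,\ \widehat\sigma'_k .
\]
Then $d(\sigma_k,\sigma'_k)\leq n+1$ for all large $k$.
\end{proposition}

\begin{proof}
We drop the index $k$. We first show, by induction on $w=1,\dots,n$, that
\begin{center}
\emph{$A^w$ has a long subpath $P^w$ lying in a $\sigma$-strip of width $w$.}
\end{center}
For $w=1$ this follows from Lemma~\ref{lem:enter}. Suppose that $P^w$ is given,
with $w<n$. For those $k$ such that $A^{w+1}$ meets at most $w$ lifts of
$\sigma$, take $P^{w+1}=A^{w+1}$. For the other $k$, let $B$ be the shortest
initial subpath of $A^{w+1}$ that meets $w+1$ lifts. Since $\langle
P^w,B\rangle\leq\langle A^w,A^{w+1}\rangle$ is bounded,
Lemma~\ref{lem:barrier} shows that $\diam B$ is at least $\diam P^w$ minus a
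constant. Let $P^{w+1}$ be $B$ with a small final piece removed, so that the
diameter drops by at most $1$. In both cases $P^{w+1}$ meets at most $w$ lifts,
and (S1) completes the induction.

Now let $B$ consist of $n+1$ consecutive periods along a lift $L'$ of
$\sigma'$. Then $B$ is short, and $\langle P^n,B\rangle\leq(n+1)\langle
A^n,\widehat\sigma'\rangle$ is bounded. Since $P^n$ is long,
Lemma~\ref{lem:barrier} shows that for large $k$ the path $B$ meets at most $n$
lifts of $\sigma$.

Let $u,u'$ be the classes of $\sigma,\sigma'$. The endpoints of $B$ differ by
$(n+1)u'$, so (S2) forces $\det(u,u')=0$, that is, $u'=\pm u$. The lifts of
$\sigma$ are then invariant under $u'$, so the whole line $L'$ meets at most
$n$ of them. Lemma~\ref{lem:crossing} gives $d(\sigma,\sigma')\leq n+1$.
\end{proof}

\section{The metric WPD property}\label{sec:wpd}

\subsection{Proof of the metric WPD property}

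\begin{proof}[Proof of Theorem~\ref{thm:two-curves}]
Assume that there are $h_k\in Z_r(\alpha,\beta)$ with $\|h_k\|\to\infty$. We
show that $d(\alpha,\beta)\leq2r+2$.

By \eqref{eq:norm}, there are segments $J_k\subset Q$ such that the paths
$A_k=\widetilde h_k(J_k)$ form a long sequence. By \eqref{eq:invariance},
\begin{equation}\label{eq:middle}
\langle A_k,\widetilde h_k(\widehat\alpha)\rangle\leq\langle Q,\widehat\alpha\rangle,
\qquad
\langle A_k,\widetilde h_k(\widehat\beta)\rangle\leq\langle Q,\widehat\beta\rangle .
\end{equation}
Here $\widetilde h_k(\widehat\alpha)$ and $\widetilde h_k(\widehat\beta)$ are
periods of $h_k\alpha$ and $h_k\beta$. Choose geodesics
\[
\alpha=\alpha^0_k,\ \dots,\ \alpha^s_k=h_k\alpha
\qquad\text{and}\qquad
\beta=\beta^0_k,\ \dots,\ \beta^t_k=h_k\beta .
\]
After passing to a subsequence, their lengths $s,t\leq r$ do not depend on $k$.
Consider the list of paths
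\[
\widehat\alpha^0_k,\ \dots,\ \widehat\alpha^s_k,\ A_k,\
\widehat\beta^t_k,\ \dots,\ \widehat\beta^0_k .
\]
By \eqref{eq:adjacent} and \eqref{eq:middle}, the number $\langle X,Y\rangle$
is bounded for consecutive terms $X,Y$. After passing to a further subsequence,
each term is either short or long. The first and last terms are short, and
$A_k$ is long.

Let $i\leq s$ and $j\leq t$ be the largest indices for which
$\widehat\alpha^i_k$ and $\widehat\beta^j_k$ are short. The $n=(s-i)+1+(t-j)$
terms between these two are long. Proposition~\ref{prop:chain} gives
$d(\alpha^i_k,\beta^j_k)\leq n+1$ for large $k$, and so
\[
d(\alpha,\beta)\leq i+(n+1)+j=s+t+2\leq2r+2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wpd}]
If $f$ is loxodromic, then $d(\alpha,f^n\alpha)\geq n\tl(f)>2r+2$ for all large
$n$, and Theorem~\ref{thm:two-curves} applies.
\end{proof}

\subsection{Comparing powers}
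The applications use the metric WPD property in the following form.

\begin{corollary}\label{cor:powers}
Let $f$ be loxodromic, and let $K,\tau>0$. There are $p\geq1$ and $R>0$ with
the following property. Let $n\geq0$, and let $g$ be a $K$-centered loxodromic
element with
\[
\tl(g)\leq\tau,\qquad(\xi^+(f)\cdot\xi^+(g))\geq(n+p)\tl(f).
\]
Then $\|g^{-m}f^n\|\leq R$, where $m=\lfloor n\tl(f)/\tl(g)\rfloor$.
\end{corollary}

\begin{proof}
Enlarge $K$ so that $f$ is $K$-centered too. Take $C$ from
Lemma~\ref{lem:fellow}, and put $r=2C+3\tau$. By Theorem~\ref{thm:wpd}, there
are $p\geq1$ and $R$ such that $\|\cdot\|\leq R$ on
$Z_r(\alpha_0,f^p\alpha_0)$.

Given $n$ and $g$, put $h=g^{-m}f^n$ and $q=\lfloor p\tl(f)/\tl(g)\rfloor$.
Both $n\tl(f)-m\tl(g)$ and $p\tl(f)-q\tl(g)$ lie in $[0,\tau)$. So
Lemma~\ref{lem:fellow} gives
\begin{align*}
d(\alpha_0,h\alpha_0)&=d(g^m\alpha_0,f^n\alpha_0)\leq C+\tau,\\
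d(f^p\alpha_0,hf^p\alpha_0)&\leq d(f^p\alpha_0,g^q\alpha_0)
+d(g^{m+q}\alpha_0,f^{n+p}\alpha_0)\leq2C+3\tau .
\end{align*}
Hence $h\in Z_r(\alpha_0,f^p\alpha_0)$.
\end{proof}

\section{Axes and rotation sets}\label{sec:axes}

\subsection{Semi-continuity}
The next statement is the semi-continuity theorem of \cite[Section~10]{HL}. The
positive lower bound on $\tl(g_k)$ assumed there is not needed.

\begin{theorem}\label{thm:semi}
Let $f$ and $g_k$, $k\geq0$, be loxodromic elements of $\Ho$. Assume that
$\tl(g_k)$ is bounded, that $\xi^+(g_k)\to\xi^+(f)$, and that no subsequence of
$\xi^-(g_k)$ tends to $\xi^+(f)$. Then for every $\varepsilon>0$ and all large
$k$, a translate of $\SRot(g_k)$ lies in $N_\varepsilon(\SRot(f))$.
\end{theorem}

\begin{proof}
The $g_k$ are all $K$-centered for a single $K$. Otherwise
$(\xi^-(g_k)\cdot\xi^+(g_k))$ would tend to infinity along a subsequence, and
$\xi^-(g_k)$ would tend to $\xi^+(f)$ along it. Let $\tau$ be an upper bound
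for $\tl(g_k)$, and take $p,R$ from Corollary~\ref{cor:powers}.

Fix a lift $\widetilde f$ and put $a=\tl(f)$. Let $U$ be the closed
$\frac\varepsilon2$-neighborhood of $\frac1a\Rot(\widetilde f)$; it is compact
and convex. Using (R3), fix $n$ so large that $na>\tau$ and
\begin{gather}
N_R(\Disp(\widetilde f^{\,n}))\subset na\,U,\label{eq:n1}\\
\lambda U\subset N_{\varepsilon/2}(U)\quad\text{for all }
\lambda\in\Bigl[1,\frac{na}{na-\tau}\Bigr].\label{eq:n2}
\end{gather}

For large $k$, Corollary~\ref{cor:powers} applies to this $n$ and to $g=g_k$.
With $b=\tl(g)$ and $m=\lfloor na/b\rfloor$, it says that $g^m=f^nh$ for some
$h$ with $\|h\|\leq R$. Choose a lift $\widetilde h$ that moves points by at
most $R$. By (R2), \eqref{eq:n1} and the convexity of $U$,
\[
\Rot(\widetilde f^{\,n}\widetilde h)\subset
\Conv N_R(\Disp(\widetilde f^{\,n}))\subset na\,U .
\]
By (R1), the left-hand side is a translate of $mb\SRot(g)$. Since
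$na-\tau<mb\leq na$, we may divide by $mb$ and conclude with \eqref{eq:n2}.
\end{proof}

\subsection{The axis determines the rotation set}

\begin{proof}[Proof of Theorems~\ref{thm:boundary} and~\ref{thm:equivalence}]
If $\xi^+(f)=\xi^+(g)$, let $g_k=g$ for all $k$. If $f\sim g$, let
$g_k=h_kgh_k^{-1}$ with $h_k$ as in the definition of $\sim$. In both cases the
hypotheses of Theorem~\ref{thm:semi} hold, and $\SRot(g_k)$ equals $\SRot(g)$
up to translation. So every neighborhood of $P=\SRot(f)$ contains a translate
of $P'=\SRot(g)$. By compactness, $P'+v\subset P$ for some $v\in\RR^2$.

Both hypotheses are symmetric in $f$ and $g$, so also $P+v'\subset P'$ for some
$v'$. Then $P+v+v'\subset P$, which forces $v+v'=0$ because $P$ is compact.
Thus $P'+v=P$.
\end{proof}

\subsection{Free groups and stable commutator length}
Recall that an element is loxodromic exactly when its rotation set has nonempty
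interior. Note also that $\xi^+(f^{-1})=\xi^-(f)$ and
$\SRot(f^{-1})=-\SRot(f)$.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Theorem~\ref{thm:boundary}, applied to $f^{\pm1}$ and $g^{\pm1}$, the
elements $f$ and $g$ have no common fixed point on the boundary. The ping-pong
lemma gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scl}]
By Theorem~\ref{thm:equivalence} we have $f\not\sim f^{-1}$, so the criterion
of section~\ref{ssec:BF} applies.
\end{proof}

\section{Stabilizers of points at infinity}\label{sec:tits}

The following proposition is proved in \cite{HL} by means of the bounded
deviation theorem of \cite{LCT}. Here the conjugacy invariance of the rotation
set is enough.

\begin{proposition}\label{prop:stabilizer}
Let $f\in\Ho$ be loxodromic, and let $h\in\Ho$ fix $\xi^-(f)$. Then, for any
lifts,
\[
\sup_{n\geq0}\ \sup_{x\in\RR^2}\
|\widetilde f^{\,n}\widetilde h(x)-\widetilde f^{\,n}(x)|<\infty .
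\]
In particular, $h$ preserves each forward shadowing class of $f$.
\end{proposition}

\begin{proof}
The elements $f^{-1}$ and $g=h^{-1}f^{-1}h$ have the same attracting fixed
point and the same translation length. So Corollary~\ref{cor:powers} applies to
them for every $n\geq0$, with $m=n$. It shows that the sequence
$h^{-1}f^nhf^{-n}$ is bounded, and hence so is $f^nhf^{-n}$. The sets
$\Disp(\widetilde f^{\,n}\widetilde h\widetilde f^{\,-n})$ therefore have
uniformly bounded diameter. By (R1) and (R2), their convex hulls all contain
the nonempty set $\Rot(\widetilde h)$. So these sets lie in a single ball.
Evaluating the displacement of $\widetilde f^{\,n}\widetilde h\widetilde
f^{\,-n}$ at the point $\widetilde f^{\,n}(x)$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tits}]
The element $f$ is loxodromic. Write $F=\{\xi^-(f),\xi^+(f)\}$. If the
$G$-orbit of $\xi^-(f)$ is finite, it consists of periodic points of $f$, so it
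is contained in $F$. The stabilizer of $\xi^-(f)$ then has index at most $2$ in
$G$, and Proposition~\ref{prop:stabilizer} gives (2). If the orbit of
$\xi^+(f)$ is finite, apply the same argument to $f^{-1}$.

Assume now that both orbits are infinite. The set of $h\in G$ with $hF\cap
F\neq\emptyset$ is a union of at most four cosets of the stabilizers of
$\xi^\pm(f)$, and these subgroups have infinite index. By a lemma of
B.~H.~Neumann \cite{Neumann}, no group is a union of finitely many cosets of
subgroups of infinite index. So $hF\cap F=\emptyset$ for some $h\in G$, and the
ping-pong lemma for $f$ and $hfh^{-1}$ gives (1).
\end{proof}

\begin{thebibliography}{BHMMW22}

\bibitem[BF02]{BF}
M.~Bestvina and K.~Fujiwara,
\emph{Bounded cohomology of subgroups of mapping class groups},
Geom. Topol. \textbf{6} (2002), 69--89.

\bibitem[BHMMW22]{BHMMW}
J.~Bowden, S.~Hensel, K.~Mann, E.~Militon and R.~Webb,
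\emph{Rotation sets and actions on curves},
Adv. Math. \textbf{408} (2022), 108579.

\bibitem[BHW22]{BHW}
J.~Bowden, S.~Hensel and R.~Webb,
\emph{Quasi-morphisms on surface diffeomorphism groups},
J. Amer. Math. Soc. \textbf{35} (2022), 211--231.

\bibitem[BHW24]{BHW2}
J.~Bowden, S.~Hensel and R.~Webb,
\emph{Towards the boundary of the fine curve graph},
preprint, 2024.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Cho25]{Choi}
I.~Choi,
\emph{Metric weak proper discontinuity for pseudo-Anosov maps},
arXiv:2506.21214.

\bibitem[DSU17]{DSU}
T.~Das, D.~Simmons and M.~Urba\'nski,
\emph{Geometry and dynamics in Gromov hyperbolic metric spaces},
Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

\bibitem[HL25]{HL}
S.~Hensel and F.~Le~Roux,
\emph{Rotation sets and axes in the fine curve graph for torus homeomorphisms},
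arXiv:2509.26156.

\bibitem[Kob88]{Kobayashi}
T.~Kobayashi,
\emph{Heights of simple loops and pseudo-Anosov homeomorphisms},
in: Braids, Contemp. Math. 78, Amer. Math. Soc., 1988, 327--338.

\bibitem[LCT18]{LCT}
P.~Le~Calvez and F.~Tal,
\emph{Forcing theory for transverse trajectories of surface homeomorphisms},
Invent. Math. \textbf{212} (2018), 619--729.

\bibitem[MR18]{MR}
K.~Mann and C.~Rosendal,
\emph{Large-scale geometry of homeomorphism groups},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 2748--2779.

\bibitem[MM99]{MM1}
H.~Masur and Y.~Minsky,
\emph{Geometry of the complex of curves I: Hyperbolicity},
Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM00]{MM2}
H.~Masur and Y.~Minsky,
\emph{Geometry of the complex of curves II: Hierarchical structure},
Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[Mil14]{Militon}
E.~Militon,
\emph{Distortion elements for surface homeomorphisms},
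Geom. Topol. \textbf{18} (2014), 521--614.

\bibitem[MZ89]{MZ}
M.~Misiurewicz and K.~Ziemian,
\emph{Rotation sets for maps of tori},
J. London Math. Soc. (2) \textbf{40} (1989), 490--506.

\bibitem[Neu54]{Neumann}
B.~H.~Neumann,
\emph{Groups covered by permutable subsets},
J. London Math. Soc. \textbf{29} (1954), 236--248.

\end{thebibliography}

\end{document}
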